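\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname=\relax
\expandafter\let\csname endequation*\endcsname=\relax
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Nd}{N_{\downarrow}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Time crystal forms a chimera in a homogeneous periodically driven quantum spin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a chimera state, identical elements that are coupled and driven in the same way split into domains with different dynamics. The spin models in which a discrete time crystal (DTC) is known to coexist with a frozen ferromagnet are only chimeralike, because the two regions receive different pulses, and the evidence for their stability is numerical or approximate. We prove that this coexistence occurs in a disorder-free spin-1/2 ladder with two-body couplings in which all spins are equivalent. With long-range coupling $J_0$ and drive period $T$, the chimera survives in the thermodynamic limit for $\exp[c(J_0T)^{-1/2}]$ periods, from a product state and even with a finite density of preparation errors. With nearest-neighbor coupling, perturbations of strength $\epsilon$ and domains of length $\ell$, a weakly dressed chimera has worst-case lifetime $\epsilon^{-1}\exp[\Theta(\min\{\ell,\epsilon^{-1/3}\})]$. These exponents hold for explicit drive parameters, and the lower bounds hold with any smaller exponent for almost all parameters. Both results allow arbitrary weak pulse errors and static fields.
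\end{abstract}
\maketitle

\section{\label{sec:intro}Introduction}
A ring of identical, nonlocally coupled oscillators can divide itself into a synchronized arc and a desynchronized one. Kuramoto and Battogtokh found this behavior in 2002~\cite{KB}, and Abrams and Strogatz named it a \textit{chimera state}~\cite{AS}. Its interest lies in the fact that the equations of motion do not distinguish the two arcs. Ashwin and Burylko built this into their definition of a weak chimera: the oscillators are interchangeable by symmetries, yet some of them share a frequency that others do not~\cite{AB}.

Quantum analogues have been studied in dissipative oscillator networks~\cite{Bastidas} and in non-Hermitian spin chains~\cite{Viennot}. For closed systems, Sakurai \textit{et al.}~\cite{Sakurai} placed a \textit{discrete time crystal} (DTC), which responds at twice the drive period~\cite{Khemani,EBN16}, next to a ferromagnet in a disordered spin network. Rahaman, Sakurai and Roy~\cite{RSR} removed the disorder by tuning a high-frequency field to a point of dynamical localization. They supported the stability of their state by a rotating wave approximation and by simulations of up to ten spins. They called it \textit{chimeralike}, because its two regions are built into the Hamiltonian: one receives nearly perfect spin flips and the other does not. Mishra and Choudhury~\cite{MC} later found further coexisting orders in a collective spin model, again with two differently driven regions. Recently, Shinjo \textit{et al.}~\cite{Shinjo} observed synchronized and desynchronized regions emerging from randomized initial states on a two-dimensional processor with 156 qubits. To our knowledge, no long-time stability theorem valid in the thermodynamic limit is available for any of these closed-system chimeras.

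More is known about DTCs that fill the whole system. Clean examples include ladders with exchange pulses~\cite{Huang} (see~\cite{Gargiulo} for a disordered swap protocol), chains with long-range or confining interactions~\cite{Machado,Collura}, and recent flat-band and anti-unitary protocols~\cite{RR,Das}. The theory of prethermalization supplies rigorous approximate conservation laws~\cite{ADHH,EBN17,DV,EHD,HD} and long-lived dressed states~\cite{YL}. A chimera needs more, since two different responses must be stable under the same drive and neither domain may invade the other. We ask for the following properties:
\begin{enumerate}[label=(\alph*)]
\item Homogeneity: any spin can be mapped to any other by a symmetry of the Hamiltonian $H(t)$.
\item Coexistence: the local magnetization has period $2T$ in a region A and stays frozen in a region B.
\item Rigidity and persistence: property (b) survives all weak local perturbations, for a time that exceeds every power of the inverse small parameter, in the thermodynamic limit.
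\end{enumerate}

In this paper we prove (a)--(c) for an Ising ladder whose legs are exchanged by a uniform pulse. For long-range interactions, theorem~\ref{th:long} shows that every state near a chimera configuration remains a chimera for a stretched-exponential time. The mechanism is phase separation at conserved magnetization, and no assumption of thermalization is needed. For nearest-neighbor interactions, theorem~\ref{th:short} controls every individual spin, including those at the interfaces. Its mechanism is the pinning of Ising domain walls by a longitudinal field, known from Mazza \textit{et al.}~\cite{Mazza} and De Roeck and Verreet~\cite{DV}. Theorem~\ref{th:upper} shows that the resulting lifetime exponent is optimal.

Thus the coexistence reported in~\cite{RSR} is obtained without an inhomogeneous drive and with a proof of stability. Our pulse sequence differs from theirs, and we make no claim about the thermodynamic limit of their Hamiltonian. As in~\cite{Sakurai,RSR}, region B is frozen rather than incoherent.

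Section~\ref{sec:model} defines the model, and section~\ref{sec:loc} explains what holds the domains together. Section~\ref{sec:coex} proves their coexistence. Section~\ref{sec:stab} treats regional magnetization, domain size and static fields. We then conclude, and give the longer derivations in the appendices.

\section{\label{sec:model}The Model and System Dynamics}
We take a ring of $N$ rungs $k\in\mathbb{Z}_N$, with ring distance $d(k,l)$. Each rung carries two spins-1/2, one on each leg $a=1,2$. With $\hbar=1$, the $T$-periodic Hamiltonian is
\begin{equation}
H(t)=V(t)+\begin{cases}H_1,&0\le t<T/2,\\ H_2,&T/2\le t<T,\end{cases}
\end{equation}
where
\begin{align}
H_1&=\frac{\pi}{2T}\sum_k\big(1-\vec\sigma_{k,1}\cdot\vec\sigma_{k,2}\big),\\
H_2&=-\sum_a\sum_{k<l}J_{kl}\,\sigma^z_{k,a}\sigma^z_{l,a}-h\sum_{k,a}\sigma^z_{k,a}.
\end{align}
We consider two interaction ranges.
\begin{itemize}
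\item \textit{Long range}: $J_{kl}=J_0N^{\beta-1}d(k,l)^{-\beta}$, with $0<\beta<1$ and $J_0>0$. The Kac factor $N^{\beta-1}$ keeps the energy extensive.
\item \textit{Nearest neighbor}: $J_{kl}=J_0$ if $d(k,l)=1$, and $J_{kl}=0$ otherwise.
\end{itemize}
Both $H_1$ and $H_2$ are invariant under translations and under exchange of the legs. Property (a) therefore holds whenever the perturbation $V(t)$ shares these symmetries. Our stability bounds also allow perturbations that break them.

A \textit{local sum} is an operator $O(t)=\sum_XO_X(t)$ with $O_X$ supported on the set of rungs $X$. The sets $X$ are arbitrary in the long-range case, and are arcs of the ring in the nearest-neighbor case. We write
\begin{equation}
\|O\|_\mu=\sup_t\max_k\sum_{X\ni k}e^{\mu|X|}\|O_X(t)\|,
\end{equation}
so that $\|O(t)\|\le N\|O\|_0$. Fix $\kappa>0$. The perturbation is any piecewise continuous, $T$-periodic, Hermitian local sum with $T\|V\|_\kappa\le\epsilon$.

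Put $\lambda=J_0T$ and $\theta=hT$, and measure time in units of $T$ from now on. Define
\begin{equation}
\Nd=\sum_{k,a}\frac{1-\sigma^z_{k,a}}2,\qquad
W=\sum_a\sum_{k<l}\frac{J_{kl}}{J_0}\,\frac{1-\sigma^z_{k,a}\sigma^z_{l,a}}2 .
\end{equation}
In the nearest-neighbor case $W$ counts \textit{walls}, that is, antiparallel neighbors on a leg. The pulse $K=e^{-iH_1/2}$ swaps the two spins of every rung. It satisfies $K^2=1$ and commutes with $W$ and $\Nd$. For $V=0$, the Floquet operator $U$ equals $e^{-i(\lambda W+\theta\Nd)}K$, up to a phase that we drop.

A \textit{configuration} is a $\sigma^z$ basis state. Let $s_\ell$ be the configuration whose down spins are exactly those on rungs $1,\dots,\ell$ of leg 1. These rungs form region A, and the others form region B. The ideal dynamics is
\begin{equation}
s_\ell=\begin{pmatrix}\downarrow\downarrow\downarrow\downarrow&\uparrow\uparrow\uparrow\uparrow\\ \uparrow\uparrow\uparrow\uparrow&\uparrow\uparrow\uparrow\uparrow\end{pmatrix}
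\ \longleftrightarrow\
Ks_\ell=\begin{pmatrix}\uparrow\uparrow\uparrow\uparrow&\uparrow\uparrow\uparrow\uparrow\\ \downarrow\downarrow\downarrow\downarrow&\uparrow\uparrow\uparrow\uparrow\end{pmatrix}.
\label{eq:ideal}
\end{equation}
Every spin in A flips once per period, and no spin in B does. Only the initial state distinguishes the regions.

To stabilize~\eqref{eq:ideal}, we keep the drive away from resonances. We assume that there are $\nu,\tau>0$ such that
\begin{align}
\dist(q\theta,\pi\mathbb{Z})&\ge\nu|q|^{-\tau}&&\text{(long range)},\label{eq:dio1}\\
\dist(m\lambda+q\theta,\pi\mathbb{Z})&\ge\nu\max(|m|,|q|)^{-\tau}&&\text{(nearest neighbor)},\label{eq:dio2}
\end{align}
for all integers $q\ne0$ and all integer pairs $(m,q)\ne(0,0)$, respectively. Condition~\eqref{eq:dio1} holds with $\tau=1$ for $\theta=\pi(\sqrt5-1)/2$, and with any $\tau>1$ for almost every $\theta$. Condition~\eqref{eq:dio2} holds with $\tau=2$ for $(\lambda,\theta)=\pi(2^{1/3},2^{2/3})$, and with any $\tau>2$ for almost every pair~\cite{Schmidt}. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $\kappa,\nu,\tau,\beta$. They never depend on $N$.

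\section{\label{sec:loc}Interacting Localization of the Domains}
We first move to the frame of the strong part of the drive. In the long-range case this part consists of $H_1$ and the field $h$. Its Floquet operator is $U_0=e^{-i\theta\Nd}K$, and we call $\Nd$ the \textit{charge}. In the nearest-neighbor case it consists of $H_1$ and all of $H_2$. Then $U_0=e^{-i(\lambda W+\theta\Nd)}K$, and both $W$ and $\Nd$ are charges. In either case,
\begin{equation}
U=U_0\,\cU[G],\qquad \cU[G]\equiv\mathcal{T}\exp\Big(-i\int_0^1G(t)\,dt\Big),
\end{equation}
where $G$ is the rest of the Hamiltonian in the interaction picture.

In the nearest-neighbor case, we call a local sum \textit{adapted} if each $O_X$ commutes with every bond $\sigma^z_{k,a}\sigma^z_{k+1,a}$ not contained in $X$. This is the strong support of~\cite{EFKN}. In the long-range case every local sum counts as adapted. We write $\overline O$ for the average over one period. We write $\langle O\rangle_{\rm s}$ for the average of $O$ under conjugation by the compact group generated by $K$ and the charge rotations.

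\begin{lemma}\label{lem:nf}
Put $\kappa'=\kappa/4$. There are constants $c_0,c_1,C>0$ with the following property. Let $G$ be Hermitian and adapted with $\|G\|_\kappa\le g$, and let $L\ge1$ be an integer with $gL^{\tau+1}\le c_0$. Then
\begin{equation}
YUY^\dagger=U_0\,\cU[D+R],
\label{eq:nf}
\end{equation}
where $D$ and $R$ are Hermitian adapted local sums and:
\begin{enumerate}[label=(\roman*)]
\item $Y$ is a product of unitaries $e^{i\Omega_j}$ with $\sum_j\|\Omega_j\|_{\kappa'}\le Cg$;
\item $D$ is time independent, and each of its terms has $|X|\le L$ and commutes with $K$ and the charges;
\item $\|D\|_{\kappa'}\le2g$ and $\|D-\langle\overline G\rangle_{\rm s}\|_{\kappa'}\le Cg\,(gL^{\tau+1}+e^{-c_1L})$;
\item $\|R\|_{\kappa'}\le3g\,e^{-c_1L}$.
\end{enumerate}
\end{lemma}
This is a variant of the normal forms of~\cite{ADHH,EBN17,DV,EHD}. The closest one, theorem~2 of~\cite{DV}, has a time-dependent $D$ and a weaker remainder bound, so we prove the form we need in~\ref{app:nf}.

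In the long-range case, the reference propagator $U_0(t)$ is a product of single-rung unitaries, and it commutes with $W$ for $t\ge1/2$. Hence $G=2\lambda W\,\mathbf{1}_{t\ge1/2}+U_0(t)^\dagger VU_0(t)$. The Kac factor gives $\|W\|_\kappa\le C$. For $\epsilon\le\lambda$ we may therefore take
\begin{equation}
g=C\lambda,\qquad \|\langle\overline G\rangle_{\rm s}-\lambda W\|_\kappa\le\epsilon .
\label{eq:glong}
\end{equation}
The drive thus nearly conserves $\Nd$ and an energy $D\approx\lambda W$. At fixed $\Nd$, this energy is lowest when all down spins gather in one arc of one leg, which is exactly a chimera configuration. The following stable version of this fact is proved in~\ref{app:arc}.

\begin{lemma}\label{lem:arc}
Let $0<\beta<1$, $0<f<1$, $\eta>0$ and $\ell=\lfloor fN\rfloor$. There is $\delta_*>0$ such that, for all large $N$, every configuration with
\[
|\Nd-fN|\le\delta_*N,\qquad W\le W(s_\ell)+\delta_*N
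\]
is within $\eta N$ spin flips of a translate of $s_\ell$ or of $Ks_\ell$.
\end{lemma}

In the nearest-neighbor case, $G=U_0(t)^\dagger VU_0(t)$. The conjugation extends the support of $V_X$ by at most one rung on each side. Assigning the result to the arc with two extra rungs on each side makes $G$ adapted, with $g=5e^{4\kappa}\epsilon$. The two charges now leave the domains no local way to move, as in the single-chain example of~\cite{DV}.

For $2\le\ell\le N/2$, call a configuration \textit{$\ell$-separated} if any two of its walls, on the same leg or on different legs, have at least $\ell$ rungs between them. Its domains alternate between antiparallel rungs (type A) and parallel rungs (type B). An example is $s_\ell$.

\begin{lemma}\label{lem:rigid}
In the nearest-neighbor case with $L\le\ell$, every $\ell$-separated configuration $s$ is an eigenvector of $D$.
\end{lemma}
\begin{proof}
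Suppose that $\bra{s'}D_X\ket s\ne0$. Since $D_X$ commutes with the bonds leaving $X$, it commutes with each $\sigma^z$ on the end rungs of $X$. So $s'$ agrees with $s$ there and outside $X$. Conservation of $W$ then gives $s$ and $s'$ the same number of walls inside $X$. This number is $0$ or $1$, because $|X|\le\ell$. If it is $0$, then $s'=s$. If it is $1$, the end rungs determine which leg carries the wall, and $\Nd$ determines its position. Again $s'=s$.
\end{proof}

\section{\label{sec:coex}Coexistence of DTC \& Ferromagnet}
We start with long-range interactions. Here a whole neighborhood of the chimera configuration is stable.

\begin{theorem}\label{th:long}
Assume $0<\beta<1$ and~\eqref{eq:dio1}. Fix $0<f<1$ and $\eta>0$, and put $\ell=\lfloor fN\rfloor$. There are $\delta,\lambda_0,c_*,N_0>0$, depending only on $f,\eta,\kappa,\nu,\tau,\beta$, such that the following holds for $N\ge N_0$, $0<\lambda\le\lambda_0$ and $\epsilon\le\delta\lambda$.

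Take any initial state, pure or mixed, supported on configurations within $\delta N$ spin flips of $s_\ell$. Measure all $\sigma^z_{k,a}$ after $n$ periods, where
\begin{equation}
n\le\exp\big(c_*\lambda^{-1/(\tau+1)}\big).
\label{eq:window}
\end{equation}
With probability at least $1-16(n+1)^2e^{-2\delta N}$, the outcome is within $\eta N$ spin flips of a translate of $K^ns_\ell$.
\end{theorem}

\begin{proof}
We may assume that the initial state $\psi_0$ is pure and that $\eta\le f/3$. Write $\psi_n=U^n\psi_0$. The constants $C$ below do not depend on $\delta\in(0,\eta]$, which we take as small as needed.

\textit{Step 1: the effective energy.} Apply lemma~\ref{lem:nf} with $L=\lfloor(\delta/\lambda)^{1/(\tau+1)}\rfloor$. This is allowed because $gL^{\tau+1}\le C\delta$. Choose $\lambda_0\le\delta$ so small that $e^{-c_1L}\le\delta$, and choose $c_*$ so that~\eqref{eq:window} implies $n\le e^{c_1L}$. By~\eqref{eq:glong},
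\begin{equation}
\|D/\lambda-W\|_{\kappa'}\le C\delta,\qquad n\|R\|_{\kappa'}\le C\delta .
\label{eq:DW}
\end{equation}

\textit{Step 2: exponential tails.} Control of expectation values would not exclude a slow leak from one phase of the oscillation to the other. We therefore use exponential weights, in the manner of~\cite{AKL}.

Let $Z$ be the number of down spins on leg 1 minus the number on leg 2. Fix a constant $u>0$, independent of $\delta$, such that $8u\|F\|_{\kappa'}\le\kappa'$ for every $F\in\{W,D/\lambda,\pm\Nd,\pm Z\}$. For these $F$, equation~\eqref{eq:conj} gives
\begin{equation}
\|e^{vF}Oe^{-vF}\|\le2N\|O\|_{\kappa'}\qquad(|v|\le u).
\label{eq:weight}
\end{equation}
If $O_0$ is Hermitian and commutes with $F$, Gr\"onwall's inequality then yields
\begin{equation}
\big\|e^{uF}\,\cU[O_0+O]\,e^{-uF}\big\|\le e^{2N\|O\|_{\kappa'}},\qquad
\|e^{uF}e^{-uF'}\|\le e^{2uN\|F-F'\|_{\kappa'}} .
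\label{eq:gron}
\end{equation}
For the second bound, differentiate $e^{vF}e^{-vF'}$ in $v$ and use~\eqref{eq:weight} with $O=F-F'$.

The operators $D/\lambda$ and $\pm\Nd$ commute with $U_0$ and $D$. Apply the first bound in~\eqref{eq:gron} to the factors of $U^n=Y^\dagger(U_0\cU[D+R])^nY$. Together with~\eqref{eq:DW}, this gives
\begin{equation}
\|e^{uF}U^ne^{-uF}\|\le e^{C\delta N}
\label{eq:cons}
\end{equation}
for these three choices of $F$. The second bound in~\eqref{eq:gron} extends~\eqref{eq:cons} from $D/\lambda$ to $F=W$. For any operator $O$, the spectral projectors of $F$ satisfy
\begin{equation}
\|\mathbf{1}_{F\ge y'}\,O\,\mathbf{1}_{F\le y}\|\le e^{-u(y'-y)}\|e^{uF}Oe^{-uF}\|.
\label{eq:tail}
\end{equation}
Taking $O=U^n$ and $y'-y=(C+1)\delta N/u$ makes the right side at most $e^{-\delta N}$.

\textit{Step 3: the domains survive.} One spin flip changes $W$ by at most $C$. On the support of $\psi_0$ we thus have $W\le W(s_\ell)+C\delta N$ and $|\Nd-fN|\le2\delta N$, for large $N$. By step 2, $\psi_n$ obeys the same inequalities with larger constants, apart from a component of norm at most $3e^{-\delta N}$.

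Let $\Pi_n$ project onto the configurations within $\eta N$ flips of a translate of $K^ns_\ell$, so that $\Pi_{n+2}=\Pi_n$. For large $N$, we have $Z\ge fN/2$ on the range of $\Pi_0$ and $Z\le-fN/2$ on that of $\Pi_1$. In particular these ranges are orthogonal. Once $C\delta\le\delta_*$, lemma~\ref{lem:arc} gives
\begin{equation}
\|(1-\Pi_0-\Pi_1)\psi_n\|\le3e^{-\delta N}.
\label{eq:wells}
\end{equation}

\textit{Step 4: the oscillation keeps its phase.} Equations~\eqref{eq:gron} and~\eqref{eq:tail} with $F=\pm Z$ give, for small $\delta$,
\[
\|\Pi_{n+1}\,\cU[G]\,\Pi_n\|\le e^{-(uf-2g)N}\le e^{-\delta N}.
\]
Let $b_n=\|\Pi_{n+1}\psi_n\|$ be the amplitude of the wrong phase, so $b_0=0$. Since $\Pi_nU_0=U_0\Pi_{n+1}$, we have $b_{n+1}=\|\Pi_{n+1}\cU[G]\psi_n\|$. Splitting $\psi_n$ with $\Pi_n$, $\Pi_{n+1}$ and $1-\Pi_0-\Pi_1$ gives $b_{n+1}\le b_n+4e^{-\delta N}$. With~\eqref{eq:wells}, we obtain $\|(1-\Pi_n)\psi_n\|\le(4n+3)e^{-\delta N}$. Squaring proves the theorem.
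\end{proof}

For $\tau=1$, the chimera therefore lasts at least $\exp[c\min\{N,(J_0T)^{-1/2}\}]$ periods, with $c$ depending also on $f$ and $\eta$. The theorem allows region A to drift around the ring. We return to its position in section~\ref{sec:mag}.

We turn to nearest-neighbor interactions. Fix an $\ell$-separated configuration $s$, which may have any number of domains. Let $Q_k$ project onto the configurations that differ from $s$ on rung $k$. Let $w_k(n)$ be the expectation of $K^nQ_kK^n$ after $n$ periods. This is the probability that rung $k$ has left its ideal trajectory, so each local magnetization is within $2w_k(n)$ of its ideal value.

\begin{theorem}\label{th:short}
Assume nearest-neighbor coupling, condition~\eqref{eq:dio2} and $g=5e^{4\kappa}\epsilon\le c_0$. Let $Y$ be given by lemma~\ref{lem:nf} with $L=\min\{\ell,\lfloor(c_0/g)^{1/(\tau+1)}\rfloor\}$. For any initial state $\rho$, put $p=\max_k\Tr(Y\rho Y^\dagger Q_k)$. Then, for all $k$ and $n$,
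\begin{equation}
w_k(n)\le C\Big[\epsilon^2+p\min\{N,1+\epsilon n\}+e^{-c_1L}\,\epsilon n(1+\epsilon n)\Big].
\label{eq:short}
\end{equation}
The dressed state $Y^\dagger\ket s$ has $p=0$, and the product state $\ket s$ has $p\le C\epsilon^2$.
\end{theorem}

\begin{proof}
\textit{Step 1: change of frame.} For an operator $O$ on one rung, lemma~\ref{lem:nf}(i) gives
\begin{equation}
\|[Y,O]\|\le\sum_j\|[\Omega_j,O]\|\le C\epsilon\|O\|.
\label{eq:dress}
\end{equation}
As $Q_k\ket s=0$, this proves the statement about $p$ for the product state. Since $D$ commutes with $U_0$, we have $YU^nY^\dagger=U_0^n\mathcal{V}(n)$. Here $\mathcal{V}(t)$ is generated by $D+\tilde R(t)$, with $\tilde R(j+t)=U_0^{-j}R(t)U_0^j$ for integer $j$ and $0\le t<1$. Because $R$ is adapted, $\tilde R$ has the same local norm as $R$. Put $\tilde\rho=Y\rho Y^\dagger$. Using $U_0^{-n}K^nQ_kK^nU_0^n=Q_k$, equation~\eqref{eq:dress} and the triangle inequality for $\sqrt{w_k(n)}$, we find
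\begin{equation}
w_k(n)\le2\Tr\big[\tilde\rho\,\mathcal{V}(n)^\dagger Q_k\mathcal{V}(n)\big]+C\epsilon^2 .
\label{eq:s1}
\end{equation}

\textit{Step 2: removal of the remainder.} Let $Q(t)=e^{iDt}Q_ke^{-iDt}$. We use the Lieb--Robinson bound in the following form~\cite{Hastings}. If $\sum_{X\ni l}|X|e^{\mu\operatorname{diam}X}\|D_X\|\le v/2$ for all $l$, then every $O$ supported at distance at least $r$ from $k$ obeys
\begin{equation}
\|[Q(t),O]\|\le2\|O\|\min\{1,e^{v|t|-\mu r}\}.
\label{eq:LR}
\end{equation}
The hypothesis holds with $\mu=\kappa'/2$ and $v=C\epsilon$. Assign each term of $\tilde R$ to its rung nearest to $k$, and sum~\eqref{eq:LR} over the terms. This gives $\|[\tilde R(t'),Q(t)]\|\le C\|R\|_0(1+\epsilon|t|)$. By Duhamel's formula,
\begin{equation}
\|\mathcal{V}(n)^\dagger Q_k\mathcal{V}(n)-Q(n)\|\le\int_0^n\|[\tilde R(t),Q(n-t)]\|\,dt\le Ce^{-c_1L}\epsilon n(1+\epsilon n).
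\label{eq:s2}
\end{equation}

\textit{Step 3: defects in the initial state.} The projector $Q=Q(n)$ annihilates $\ket s$, by lemma~\ref{lem:rigid}. Let $P_r$ project onto agreement with $s$ on all rungs within distance $r$ of $k$. Let $Q^{(r)}$ be the Haar average of $Q$ over unitaries outside those rungs. By~\eqref{eq:LR}, $\|Q-Q^{(r)}\|\le2e^{vn-\mu r}$. Also $\|Q^{(r)}P_r\|=\|Q^{(r)}\ket s\|\le\|Q-Q^{(r)}\|$. Hence $\|QP_r\|\le4e^{vn-\mu r}$.

Take $r_0=\lceil vn/\mu\rceil$. Since $P_r=\ket s\bra s$ for large $r$,
\[
Q=Q(1-P_{r_0})+\sum_{r\ge r_0}QP_r\,(P_r-P_{r+1}).
\]
By a union bound, $1-P_{r_0}$ has probability at most $p\min\{N,2r_0+1\}$ in $\tilde\rho$, and each $P_r-P_{r+1}$ has probability at most $2p$. The triangle inequality for the Hilbert--Schmidt norm of $Q\tilde\rho^{1/2}$ gives
\begin{equation}
\Tr(\tilde\rho\,Q)\le Cp\min\{N,1+\epsilon n\}.
\label{eq:s3}
\end{equation}
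Equations~\eqref{eq:s1}, \eqref{eq:s2} and~\eqref{eq:s3} prove~\eqref{eq:short}.
\end{proof}

\section{\label{sec:stab}Stability of the chimera phase}
We now express these results in terms of regional magnetization, determine how the lifetime depends on domain size, and specialize to static fields.

\subsection{\label{sec:mag}Regional Magnetization}
Let $M^z_{A,a}(n)$ be the average of $\langle\sigma^z_{k,a}\rangle$ over region A after $n$ periods, and define $M^z_{B,a}(n)$ likewise. With nearest-neighbor coupling, theorem~\ref{th:short} controls these quantities directly. With long-range coupling we must also exclude drift. A reflection symmetry is enough for this, and uniform static fields and uniform pulse errors have that symmetry.

\begin{theorem}\label{th:mag}
In the setting of theorem~\ref{th:long}, start from the product state $\ket{s_\ell}$, and let $V(t)$ be invariant under $k\mapsto\ell+1-k$. After decreasing $\delta,\lambda_0,c_*$ if necessary, every $n$ in the window~\eqref{eq:window} satisfies
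\begin{equation}
\limsup_{N\to\infty}\Big(\big|M^z_{A,a}(n)-(-1)^{n+a}\big|+\big|M^z_{B,a}(n)-1\big|\Big)\le\eta,\qquad a=1,2 .
\end{equation}
\end{theorem}

\begin{proof}
Apply theorem~\ref{th:long} with a smaller accuracy $\eta'$. We track the position of the domain by
\begin{equation}
\Phi=\frac1N\sum_{k,a}e^{2\pi i[k-(\ell+1)/2]/N}\,\frac{1-\sigma^z_{k,a}}2 .
\label{eq:phi}
\end{equation}
The reflection sends $\Phi$ to $\Phi^\dagger$, so its mean $\langle\Phi\rangle_n$ after $n$ periods is real. At fixed $n$, its variance tends to zero as $N\to\infty$ (see~\ref{app:var}). Consider a configuration within $\eta'N$ flips of $K^ns_\ell$ translated by $xN$ rungs. On it, $|\Phi-\Phi_0e^{2\pi ix}|\le\eta'+o(1)$, where $\Phi_0=\sin(\pi f)/\pi>0$. Theorem~\ref{th:long} and Chebyshev's inequality therefore show that, with probability tending to one, the measured displacement $x$ obeys
\[
|\langle\Phi\rangle_n-\Phi_0e^{2\pi ix}|\le2\eta'.
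\]
In particular, $\langle\Phi\rangle_n$ lies within $2\eta'$ of $\Phi_0$ or of $-\Phi_0$, and the same holds at all earlier periods. The mean starts near $\Phi_0$. It changes by at most $\sup_t\|[G(t),\Phi]\|\le4g$ per period, because $\Phi$ commutes with $U_0$. For small $\eta'$ and $\lambda_0$ it thus stays near $\Phi_0$, and $|e^{2\pi ix}-1|\le4\eta'/\Phi_0$. With probability tending to one, the outcome then differs from $K^ns_\ell$ itself in at most $C\eta'N/\Phi_0$ spins. Choosing $\eta'$ small in terms of $\eta$ and $f$ finishes the proof.
\end{proof}

\subsection{\label{sec:size}Domain size dependent stability}
For nearest-neighbor coupling, define the \textit{lifetime} as the first $n$ at which some $w_k(n)$ exceeds $1/2$. For small $\epsilon$, theorem~\ref{th:short} shows that the dressed state has lifetime at least
\begin{equation}
c\,\epsilon^{-1}\exp\big(c\min\{\ell,\epsilon^{-1/(\tau+1)}\}\big),
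\label{eq:life}
\end{equation}
uniformly in $N$. The undressed product state obeys the same bound when $N\le c\epsilon^{-2}$. For larger $N$, we obtain for it only the smaller of~\eqref{eq:life} and $c\epsilon^{-3}$. This cubic scale agrees with the decay rate found for the kicked Ising chain by Collura \textit{et al.}~\cite{Collura}.

For $\tau=2$, neither entry of the minimum in~\eqref{eq:life} can be improved.

\begin{theorem}\label{th:upper}
Assume~\eqref{eq:dio2} with $\tau=2$, and let $s=s_\ell$ with $2\le\ell\le N/2$. For every small $\epsilon$ there is a perturbation with $\|V\|_\kappa\le\epsilon$ under which every initial state with $\max_kw_k(0)\le\epsilon$ has lifetime at most
\[
\epsilon^{-1}\exp\big(C\min\{\ell,\epsilon^{-1/3}\}\big).
\]
This includes the dressed state and the product state.
\end{theorem}

\begin{proof}
Put $\Lambda=\lceil C'\epsilon^{-1/3}\rceil$, with $C'$ a large constant. We first construct angles $\lambda',\theta'$, an arc $X$, and a configuration $s'\ne s$ that agrees with $s$ outside $X$ and on its end rungs. They will be such that $e^{-i\Xi}$, with $\Xi=\lambda'W+\theta'\Nd$, has the same value on $s$ and $s'$.

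If $\ell\le2\Lambda+1$, take $s'=Ks$ and $X=\{0,\dots,\ell+1\}$, and leave the angles unchanged.

Suppose that $\ell>2\Lambda+1$. By the pigeonhole principle there are integers $(j,q)\ne(0,0)$, with $0\le j\le\Lambda$ and $|q|\le\Lambda$, such that $\dist(2j\lambda+q\theta,2\pi\mathbb{Z})\le2\pi\Lambda^{-2}$. Condition~\eqref{eq:dio2} forces $\max(2j,|q|)\ge c\Lambda$. Changing one angle by at most $C\Lambda^{-3}$ therefore achieves $2j\lambda'+q\theta'\in2\pi\mathbb{Z}$. Let $s'$ have its down spins on rungs $1,\dots,\ell+q-j$ of leg 1, and on the $j$ rungs $\ell,\ell-2,\dots,\ell-2j+2$ of leg 2. Compared with $s$, it has $2j$ more walls and $q$ more down spins. The arc $X=\{\ell-2\Lambda,\dots,\ell+2\Lambda+1\}$ has the required properties.

In both cases $|X|\le C\min\{\ell,\epsilon^{-1/3}\}$. Let $O$ act on $X$ by exchanging $s\leftrightarrow s'$ and $Ks\leftrightarrow Ks'$, and by annihilating all other configurations. In the first case the two exchanges coincide, and in the second they involve four distinct configurations. So $O$ is Hermitian, has norm one, and commutes with $K$ and $e^{-i\Xi}$.

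Put $n_*=\lceil2\pi\epsilon^{-1}e^{\kappa|X|}\rceil$. Take $V=0$ in the first half period, and in the second take
\[
V(t)=2(\lambda'-\lambda)W+2(\theta'-\theta)\Nd+\frac{\pi}{n_*}\,e^{-i(2t-1)\Xi}\,O\,e^{i(2t-1)\Xi}.
\]
The last term is supported on $X$ and has local norm at most $\epsilon/2$. The other two have total local norm at most $\epsilon/2$ if $C'$ is large. The evolution is exactly solvable:
\[
U=e^{-i\Xi}e^{-i\pi O/(2n_*)}K,\qquad U^{n_*}=(e^{-i\Xi}K)^{n_*}e^{-i\pi O/2}.
\]
Initially, the arc $X$ agrees with $s$ with probability at least $1-|X|\epsilon>1/2$. After $n_*$ periods it agrees with $K^{n_*}s'$ with the same probability. Hence $w_k(n_*)>1/2$ on every rung where $s'$ differs from $s$.
\end{proof}

\subsection{\label{sec:static}Robustness against Static Fields}
Add the static field $\gamma\sum_{k,a}(\sigma^x_{k,a}+\sigma^y_{k,a})$ that was tested numerically in~\cite{RSR}. Also multiply the pulse on rung $k$ by $1-\epsilon_k$. Up to a multiple of the identity, these terms form a perturbation with
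\begin{equation}
\epsilon=e^{\kappa}\Big(2\sqrt2\,|\gamma|T+\pi\max_k|\epsilon_k|\Big).
\end{equation}
Theorem~\ref{th:long} therefore tolerates a static field equal to a small fixed fraction of $J_0$, and pulse errors equal to a small fixed fraction of $J_0T$. Theorem~\ref{th:short} applies whenever this $\epsilon$ is small. Weak Heisenberg terms, couplings between the legs, and small detunings of $\lambda$ and $\theta$ are also perturbations of the allowed form. In particular, the drive parameters need only lie within $c\epsilon$ of values satisfying~\eqref{eq:dio1} or~\eqref{eq:dio2}.

This rigidity comes from the interactions. For $J_0=\gamma=0$, a spin in region A has magnetization $\pm\cos[\pi(1-\epsilon_k)n]$, and it falls out of step after about $1/(2|\epsilon_k|)$ periods.

\section{\label{sec:concl}Summary and Conclusion}
We have proved that a DTC and a frozen ferromagnet can coexist in a closed, disorder-free spin-1/2 system in which every spin is coupled and driven in the same way. With long-range coupling, approximate conservation of magnetization and energy keeps the two domains separate. It also locks the phase of the oscillation for a stretched-exponential time, starting from product states and in the thermodynamic limit. With nearest-neighbor coupling, each interface is pinned to the lattice. For $\tau=2$, the worst-case lifetime of the dressed chimera is then determined up to constants in the exponent.

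Several questions remain. Our arguments do not cover $\beta=0$, or power laws with $1\le\beta<\infty$. For undressed product states on an infinite nearest-neighbor ladder, we prove only a power-law lifetime. The perturbation in theorem~\ref{th:upper} is a worst case, so a particular uniform perturbation may allow a longer life. The constants have not been optimized, and we make no quantitative prediction for small devices. The nearest-neighbor protocol requires only rung swaps, Ising gates and a uniform field, so the pinned interfaces are a natural target for a quantum processor.

\appendix
\section{\label{app:nf}Effective Floquet Hamiltonian}
We prove lemma~\ref{lem:nf}, following the iterative strategy of~\cite{ADHH}.

\textit{Commutators.} We regard $[F,O]$ as a local sum by assigning $[F_X,O_{X'}]$ to $X\cup X'$ whenever $X\cap X'\ne\emptyset$. This preserves arcs and adaptedness. A given rung of the union lies in $X$ or in $X'$. Summing first over the other set, and using $|X|\le e^{\Delta|X|}/(e\Delta)$, gives
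\[
\|[F,O]\|_{\mu-\Delta}\le\frac4{e\Delta}\|F\|_\mu\|O\|_\mu\qquad(0<\Delta\le\mu).
\]
Apply this $r$ times with step $\Delta/r$, and use $(r/e)^r\le r!$. The $r$-fold commutator then has norm at most $r!\,(4\|F\|_\mu/\Delta)^r\|O\|_\mu$. Summing the exponential series, we find for any $F$, Hermitian or not,
\begin{equation}
\|e^FOe^{-F}-O\|_{\mu-\Delta}\le\frac8\Delta\|F\|_\mu\|O\|_\mu\qquad\text{if }8\|F\|_\mu\le\Delta\le\mu .
\label{eq:conj}
\end{equation}

\textit{Small denominators.} Let $\mathbb{G}$ be the product of $\mathbb{Z}_2$ with one circle for each charge. It acts on operators by conjugation with $K$ and the charge rotations. This action preserves the support, norm and adaptedness of an adapted term $O_X$.

Decompose $O_X=\sum_\chi O_\chi$ according to the characters $\chi=(m,q,b)$ of $\mathbb{G}$. Here $m$ and $q$ are the changes in $W$ and $\Nd$, and $b\in\{0,1\}$ is the parity under $K$. In the long-range case the label $m$ is absent and is set to zero. Only $|m|,|q|\le2|X|$ occur, and
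\[
U_0^\dagger O_\chi U_0=e^{i\varphi_\chi}O_\chi,\qquad\varphi_\chi=m\lambda+q\theta+\pi b .
\]
By~\eqref{eq:dio1} or~\eqref{eq:dio2}, the phases of these characters are pairwise at least $\alpha=\nu(4|X|)^{-\tau}$ apart modulo $2\pi$. The trivial character $\chi=1$ has phase zero. Since $|e^{i\varphi}-1|\ge2|\varphi|/\pi$ on $[-\pi,\pi]$,
\begin{equation}
\sum_{\chi\ne1}|e^{i\varphi_\chi}-1|^{-2}\le2\sum_{r\ge1}\Big(\frac\pi{2r\alpha}\Big)^2<\frac9{\alpha^2}.
\label{eq:russ}
\end{equation}
Summing the squared denominators in this way is R\"ussmann's device~\cite{Russmann}.

Define $\mathcal{S}O_X=\sum_{\chi\ne1}O_\chi/(e^{i\varphi_\chi}-1)$. This is the Haar integral of the conjugates of $O_X$ against the real function $\sum_{\chi\ne1}\chi^*/(e^{i\varphi_\chi}-1)$ on $\mathbb{G}$. By Parseval's identity and~\eqref{eq:russ}, that function has $L^2$ norm, and hence $L^1$ norm, at most $3/\alpha$. So $\mathcal{S}$ preserves Hermiticity and adaptedness, and
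\begin{equation}
U_0^\dagger(\mathcal{S}O)U_0-\mathcal{S}O=O-\langle O\rangle_{\rm s},\qquad
\|\mathcal{S}O_X\|\le3\nu^{-1}(4|X|)^\tau\|O_X\| .
\label{eq:hom}
\end{equation}

\textit{One step.} Suppose that the Floquet operator has been brought to the form $U_0\cU[G_j]$, with $G_j=D_j+E_j(t)+R_j(t)$. Here $D_j$ is static and $\mathbb{G}$-invariant term by term. The sums $D_j$ and $E_j$ contain only sets with $|X|\le L$, and $R_j$ only sets with $|X|>L$. Initially $D_0=0$, and $G=E_0+R_0$ is split by size. Define
\[
\Omega_j=\mathcal{S}\overline{E_j},\qquad
\Omega(t)=\Omega_j+\int_0^t\big(E_j(t')-\langle\overline{E_j}\rangle_{\rm s}\big)\,dt'.
\]
By~\eqref{eq:hom}, $\Omega(1)=U_0^\dagger\Omega_jU_0$. Hence
\[
e^{i\Omega_j}U_0\,\cU[G_j]\,e^{-i\Omega_j}=U_0\,e^{i\Omega(1)}\cU[G_j]\,e^{-i\Omega(0)}=U_0\,\cU[G_{j+1}].
\]
Differentiating the transformed propagator gives its generator,
\begin{align*}
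G_{j+1}&=e^{i\Omega}G_je^{-i\Omega}-\int_0^1e^{iv\Omega}\dot\Omega e^{-iv\Omega}\,dv=D_j+\langle\overline{E_j}\rangle_{\rm s}+R_j+F_j,\\
F_j&=\big(e^{i\Omega}G_je^{-i\Omega}-G_j\big)-\int_0^1\big(e^{iv\Omega}\dot\Omega e^{-iv\Omega}-\dot\Omega\big)\,dv .
\end{align*}
Set $D_{j+1}=D_j+\langle\overline{E_j}\rangle_{\rm s}$. Let $E_{j+1}$ consist of the terms of $F_j$ with $|X|\le L$, and add the other terms to $R_j$ to form $R_{j+1}$.

\textit{Iteration.} Put $\Delta=\kappa/(2L)$, $\kappa_j=\kappa-j\Delta$ and $\varepsilon_j=\|E_j\|_{\kappa_j}$ for $0\le j\le L$. We show by induction that
\begin{equation}
\varepsilon_j\le2^{-j}g,\qquad\|D_j\|_{\kappa_j}\le(2-2^{1-j})g,\qquad\|R_j\|_{\kappa_j}\le(2-2^{-j})g .
\label{eq:ind}
\end{equation}
These bounds hold for $j=0$. At step $j$ they give $\|G_j\|_{\kappa_j}\le5g$. We also have $\|\dot\Omega\|_{\kappa_j}\le2\varepsilon_j$ and, by~\eqref{eq:hom}, $\|\Omega\|_{\kappa_j}\le C_1L^\tau\varepsilon_j$ for a constant $C_1$. For small $c_0$, equation~\eqref{eq:conj} applies and yields
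\[
\|F_j\|_{\kappa_{j+1}}\le\frac8\Delta\,C_1L^\tau\varepsilon_j\cdot7g=\xi\varepsilon_j,\qquad
\xi=\frac{112\,C_1}{\kappa}\,gL^{\tau+1}\le\frac12 .
\]
This proves~\eqref{eq:ind} for $j+1$, and also gives $\varepsilon_j\le\xi^jg$.

Stop at $j=L$, where $\kappa_L=\kappa/2$. Put $Y=e^{i\Omega_{L-1}}\cdots e^{i\Omega_0}$, $D=D_L$, $R=E_L+R_L$ and $c_1=\min\{\ln2,\kappa/4\}$. Statement (ii) holds by construction. Since $|X|^\tau e^{-\kappa|X|/4}\le C$, equation~\eqref{eq:hom} gives $\|\Omega_j\|_{\kappa'}\le C\varepsilon_j$, which proves (i). The terms of $R_j$ have $|X|>L$, so $\|R_j\|_{\kappa'}\le2ge^{-\kappa L/4}$. With~\eqref{eq:ind}, this proves (iv). Finally,
\[
D-\langle\overline G\rangle_{\rm s}=\sum_{j=1}^{L-1}\langle\overline{E_j}\rangle_{\rm s}-\langle\overline{R_0}\rangle_{\rm s}
\]
has $\kappa'$-norm at most $2\xi g+2ge^{-c_1L}$. Together with~\eqref{eq:ind}, this proves (iii).

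\section{\label{app:arc}Phase separation at fixed magnetization}
We prove lemma~\ref{lem:arc}. Rearrangement is a standard tool for nonlocal free energies (see, for example,~\cite{Carlen}), and deducing orbital stability from a constrained minimum is a classical strategy~\cite{CL}.

Let $|x|\le1/2$ denote the distance to the origin on $\mathbb{R}/\mathbb{Z}$. For a measurable subset $S$ of this circle, define
\[
\cP(S)=\int_S\int_{S^c}|x-y|^{-\beta}\,dy\,dx,\qquad\widehat S=\int_Se^{2\pi ix}\,dx .
\]
An arc of length $z$ has
\[
\cP=\cP_*(z)\equiv\int_{-1/2}^{1/2}|x|^{-\beta}\min\{|x|,z,1-z\}\,dx .
\]
We have $\cP_*(0)=0$ and $\cP_*''(z)=-2\min\{z,1-z\}^{-\beta}<0$. Strict concavity gives
\begin{equation}
\cP_*(f_1)+\cP_*(f_2)>\cP_*(f_1+f_2)\qquad(f_1,f_2>0,\ f_1+f_2\le1).
\label{eq:sub}
\end{equation}

We use the rearrangement inequality on the circle~\cite{BT}. It states that, if $\mathcal{J}\ge0$ is a nonincreasing function of distance, then $\int_S\int_S\mathcal{J}(|x-y|)\,dy\,dx$ is maximized at fixed measure $|S|$ by an arc. Unbounded integrable kernels are covered by monotone convergence. Take
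\[
\mathcal{J}(x)=x^{-\beta}-\frac{\beta}{2\pi}\cos2\pi x ,
\]
which is positive and nonincreasing on $(0,1/2]$. Note that $\int_S\int_S\cos2\pi(x-y)\,dy\,dx=|\widehat S|^2$, and that $\cP(S)+\int_S\int_S|x-y|^{-\beta}\,dy\,dx$ depends only on $|S|$. For an arc $I$ with $|I|=|S|$, we obtain
\begin{equation}
\cP(S)-\cP_*(|S|)\ge\frac\beta{2\pi}\big(|\widehat I|^2-|\widehat S|^2\big).
\label{eq:riesz}
\end{equation}
Rotate $S$ so that $\widehat S\ge0$, and center $I$ at the origin. Then $\widehat I=\sin(\pi|S|)/\pi$, and
\begin{equation}
\widehat I-\widehat S=\int(\mathbf{1}_I-\mathbf{1}_S)\big(\cos2\pi x-\cos\pi|S|\big)\,dx=\int_{I\triangle S}\big|\cos2\pi x-\cos\pi|S|\big|\,dx .
\label{eq:bath}
\end{equation}
In particular, $\cP(S)\ge\cP_*(|S|)$.

Suppose that the lemma fails. Then there is a sequence of configurations violating its conclusion, with $N\to\infty$, $\Nd/N\to f$ and $W\le W(s_\ell)+o(N)$. Let $S_a$ be the union of the intervals $[k/N,(k+1)/N)$ over the down spins of leg $a$. Consider the step kernel that equals $(d(k,l)/N)^{-\beta}$ for $k\ne l$ and vanishes for $k=l$. It is bounded by $2^\beta|x-y|^{-\beta}$, so it converges to $|x-y|^{-\beta}$ in $L^1$. Uniformly over configurations, therefore, $W/N=\cP(S_1)+\cP(S_2)+o(1)$. It follows that
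\[
\cP(S_1)+\cP(S_2)\le\cP_*(f)+o(1).
\]
Pass to a subsequence with $|S_a|\to f_a$, where $f_1+f_2=f$. By~\eqref{eq:sub}, one of the $f_a$ vanishes. Exchanging the legs if necessary, let $f_2=0$. Then $\cP(S_1)-\cP_*(|S_1|)\to0$.

Apply~\eqref{eq:riesz} to $S=S_1$. Since $\widehat I\to\sin(\pi f)/\pi>0$, the integral in~\eqref{eq:bath} tends to zero. Its integrand converges uniformly to a function with only two zeros, so $|I\triangle S_1|\to0$. The configuration is thus within $o(N)$ flips of a translate of $s_\ell$, a contradiction.

\section{\label{app:var}Fluctuations of the domain position}
We bound the variance of $\Phi$ in~\eqref{eq:phi}, using a Lipschitz seminorm of the kind studied in~\cite{DePalma}. Let $\operatorname{Lip}(O)$ be the supremum of $\|[F,O]\|$ over all single-rung operators $F$ with $\|F\|\le1$. Haar averaging over one rung changes $O$ by at most $\operatorname{Lip}(O)$. Averaging successively over the rungs of $X$ changes it by at most $|X|\operatorname{Lip}(O)$, and the result commutes with every operator on $X$. Hence
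\begin{equation}
\|[F_X,O]\|\le2|X|\,\|F_X\|\operatorname{Lip}(O).
\label{eq:lip}
\end{equation}
Let $\dot O=-i[G(t),O]$, and let $F$ act on rung $l$ with $\|F\|\le1$. Then
\[
\frac{d}{dt}[F,O]=-i\big[G,[F,O]\big]-i\sum_{X\ni l}\big[[F,G_X],O\big].
\]
The first term generates a norm-preserving evolution. By~\eqref{eq:lip}, the second has norm at most $Cg\operatorname{Lip}(O)$. Gr\"onwall's inequality, in either direction of time, shows that conjugation by $\cU[G]$ multiplies $\operatorname{Lip}$ by at most $e^{Cg}$. Conjugation by $U_0$ preserves $\operatorname{Lip}$, since in the long-range case $U_0$ is a product of single-rung unitaries.

Let $O$ be the real or imaginary part of $U^{-n}\Phi U^n$. Then $\operatorname{Lip}(O)\le4e^{Cgn}/N$. For $s=s_\ell$ we have $1-\ket s\bra s\le\sum_lQ_l$ and $Q_l\ket s=0$. The variance of $O$ in $\ket s$ is therefore
\[
\big\|(1-\ket s\bra s)O\ket s\big\|^2\le\sum_l\big\|[Q_l,O]\ket s\big\|^2\le\frac{16\,e^{2Cgn}}N .
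\]
It tends to zero at fixed $n$, as required in theorem~\ref{th:mag}.

\section*{References}
\begin{thebibliography}{99}
\bibitem{KB} Kuramoto Y and Battogtokh D 2002 \textit{Nonlinear Phenom. Complex Syst.} \textbf{5} 380
\bibitem{AS} Abrams D M and Strogatz S H 2004 \textit{Phys. Rev. Lett.} \textbf{93} 174102
\bibitem{AB} Ashwin P and Burylko O 2015 \textit{Chaos} \textbf{25} 013106
\bibitem{Bastidas} Bastidas V M, Omelchenko I, Zakharova A, Sch\"oll E and Brandes T 2015 \textit{Phys. Rev. E} \textbf{92} 062924
\bibitem{Viennot} Viennot D and Aubourg L, Quantum chimera states, arXiv:1408.4585
\bibitem{Sakurai} Sakurai A, Bastidas V M, Munro W J and Nemoto K 2021 \textit{Phys. Rev. Lett.} \textbf{126} 120606
\bibitem{Khemani} Khemani V, Lazarides A, Moessner R and Sondhi S L 2016 \textit{Phys. Rev. Lett.} \textbf{116} 250401
\bibitem{EBN16} Else D V, Bauer B and Nayak C 2016 \textit{Phys. Rev. Lett.} \textbf{117} 090402
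\bibitem{RSR} Rahaman M, Sakurai A and Roy A, Time crystal embodies chimeralike state in periodically driven quantum spin system, arXiv:2309.16523
\bibitem{MC} Mishra S and Choudhury S, Coexistence of inequivalent time-crystalline orders in a Floquet collective spin system, arXiv:2512.20603
\bibitem{Shinjo} Shinjo K, Seki K and Yunoki S, Quantum synchronization and chimera states in a programmable quantum many-body system, arXiv:2603.11910
\bibitem{Huang} Huang B, Wu Y-H and Liu W V 2018 \textit{Phys. Rev. Lett.} \textbf{120} 110603
\bibitem{Gargiulo} Gargiulo R, Passarelli G, Lucignano P and Russomanno A, Swapping Floquet time crystal, arXiv:2312.17070
\bibitem{Machado} Machado F, Else D V, Kahanamoku-Meyer G D, Nayak C and Yao N Y 2020 \textit{Phys. Rev. X} \textbf{10} 011043
\bibitem{Collura} Collura M, De Luca A, Rossini D and Lerose A 2022 \textit{Phys. Rev. X} \textbf{12} 031037
\bibitem{RR} Rahaman M and Roy A, Discrete time crystal order in spin chains enabled by Floquet flat bands, arXiv:2603.14307
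\bibitem{Das} Das A, Haldar A and Das A, Discrete time crystals from anti-unitary Floquet driving and dynamical freezing, arXiv:2611.17333
\bibitem{ADHH} Abanin D, De Roeck W, Ho W W and Huveneers F 2017 \textit{Commun. Math. Phys.} \textbf{354} 809
\bibitem{EBN17} Else D V, Bauer B and Nayak C 2017 \textit{Phys. Rev. X} \textbf{7} 011026
\bibitem{DV} De Roeck W and Verreet V, Very slow heating for weakly driven quantum many-body systems, arXiv:1911.01998
\bibitem{EHD} Else D V, Ho W W and Dumitrescu P T 2020 \textit{Phys. Rev. X} \textbf{10} 021032
\bibitem{HD} Ho W W and De Roeck W, A rigorous theory of prethermalization without temperature, arXiv:2011.14583
\bibitem{YL} Yin C and Lucas A 2023 \textit{Phys. Rev. Lett.} \textbf{131} 050402
\bibitem{Mazza} Mazza P P, Perfetto G, Lerose A, Collura M and Gambassi A 2019 \textit{Phys. Rev. B} \textbf{99} 180302
\bibitem{Schmidt} Schmidt W M 1980 \textit{Diophantine Approximation} (Lecture Notes in Mathematics vol 785) (Berlin: Springer)
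\bibitem{EFKN} Else D V, Fendley P, Kemp J and Nayak C 2017 \textit{Phys. Rev. X} \textbf{7} 041062
\bibitem{AKL} Arad I, Kuwahara T and Landau Z 2016 \textit{J. Stat. Mech.} 033301
\bibitem{Hastings} Hastings M B, Locality in quantum systems, arXiv:1008.5137
\bibitem{Russmann} R\"ussmann H 1975 in \textit{Dynamical Systems, Theory and Applications} (Lecture Notes in Physics vol 38) (Berlin: Springer) p 598
\bibitem{Carlen} Carlen E A, Carvalho M C, Esposito R, Lebowitz J L and Marra R 2009 \textit{Nonlinearity} \textbf{22} 2919
\bibitem{CL} Cazenave T and Lions P-L 1982 \textit{Commun. Math. Phys.} \textbf{85} 549
\bibitem{BT} Baernstein A II and Taylor B A 1976 \textit{Duke Math. J.} \textbf{43} 245
\bibitem{DePalma} De Palma G, Marvian M, Trevisan D and Lloyd S 2021 \textit{IEEE Trans. Inf. Theory} \textbf{67} 6627
\end{thebibliography}
\end{document}
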